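\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cY{\mathcal Y}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[Gaussian lower bounds and hypercontractivity for fluid models]{Gaussian lower bounds, hypercontractivity and entropy decay for finite dimensional fluid models with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic differential equations in $\R^d$ with linear damping, degenerate additive noise and a homogeneous polynomial nonlinearity that preserves energy and volume. Examples are the Galerkin truncations of the two dimensional Navier--Stokes equations forced on four modes, and the Lorenz models. In general the invariant measure is neither explicit nor reversible. We prove that its density is bounded from below by a Gaussian function, uniformly in the Reynolds number. We deduce that the transition semigroup is hypercontractive, and that it converges to equilibrium exponentially in $L^2$ and in relative entropy, on the optimal time scale.
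\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N:\R^d\to\R^d$ be a polynomial vector field, homogeneous of degree $p\ge2$, let $A$ be a $d\times d$ matrix, and let $f,Z_1,\dots,Z_m\in\R^d$. For $\kappa\ge1$ consider the equation
\begin{equation}\label{sde}
dX=[\kappa N(X)-AX+f]\,dt+\sqrt2\sum_{j=1}^mZ_j\,dW_j,\qquad X(0)=x,
\end{equation}
where the $W_j$ are independent real Brownian motions. We denote its solution by $X(t,x)$, its transition semigroup by $P_t$, its invariant measure by $\mu$ and the density of $\mu$ by $\rho$.

Our purpose is to show that $P_t$ converges to equilibrium exponentially in $L^2(\mu)$ and in relative entropy. The equations we have in mind are truncations of the Navier--Stokes system and related models of turbulence. There $\kappa$ plays the role of the Reynolds number, and $m$ may be much smaller than $d$. For instance, the equation $du=[N(u)-\nu Au]dt+\sqrt2\sum_jZ_jdW_j$ with viscosity $\nu\le1$ takes the form \eqref{sde} if we set $X(t)=\nu^{1/2}u(t/\nu)$ and $\kappa=\nu^{-(p+1)/2}$.

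Convergence to equilibrium for degenerate diffusions has been investigated along three main lines.

The first one is based on Lyapunov functions and minorization. It gives exponential convergence in total variation for the Galerkin Navier--Stokes equations, see \cite{EM,Ro}. The closest result to ours is due to Bedrossian and Liss \cite{BL}. For a class of equations that includes the standard examples of \eqref{sde} with $f=0$ and $A$ symmetric, they proved exponential convergence in a weighted supremum norm, at a rate independent of $\kappa$. They also proved that
\begin{equation}\label{BLbounds}
\rho(x)\le Ce^{-c|x|^2},\qquad \inf_{|x|\le R}\rho(x)\ge c(R)>0,
\end{equation}
uniformly in $\kappa$, with no estimate of $c(R)$ for large $R$. For non reversible processes, convergence of this kind does not imply a spectral gap in $L^2(\mu)$, see \cite{KM}.

The second line is the theory of hypocoercivity \cite{Vi}, which does work in $L^2(\mu)$ and in entropy. It requires precise information on $\mu$, such as a Poincar\'e or a logarithmic Sobolev inequality. This is available for \eqref{sde} when damping and noise are in thermal balance, so that $\mu$ is an explicit Gaussian measure; see \cite{WB} for the truncated Navier--Stokes equations. Thermal balance forces the noise to act on all the modes.

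The third line uses couplings, and it does not need $\mu$ to be explicit \cite{Wa,MW}. It needs instead some contractivity of the drift, at least at large distances, while the one sided Lipschitz constant of $N$ is unbounded in our examples.

We follow none of these lines directly, and we start from a sharp pointwise estimate of $\rho$. Our first assumption expresses conservation of energy and volume by the nonlinearity, and dissipation by the linear part.

\begin{Hypothesis}\label{h1}
There is $\alpha>0$ such that for every $x\in\R^d$
$$N(x)\cdot x=0,\qquad \dv N(x)=0,\qquad Ax\cdot x\ge\alpha|x|^2 .$$
\end{Hypothesis}

The second one says that the nonlinearity spreads the noise to all directions.

\begin{Hypothesis}\label{h2}
Set $E_0=\operatorname{span}\{Z_1,\dots,Z_m\}$ and $E_{k+1}=\operatorname{span}(E_k\cup N(E_k))$. Then $E_k=\R^d$ for some $k$.
\end{Hypothesis}

This is H\"ormander's bracket condition for $N,Z_1,\dots,Z_m$ at the origin. Under these two assumptions we prove in Theorem \ref{Th:lower} that
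\begin{equation}\label{intro1}
\rho(x)\ge c\,e^{-C|x|^2},\qquad x\in\R^d .
\end{equation}
Then, in Theorem \ref{Th:main}, we prove that there is $T>0$ such that
\begin{align}
\|P_t\varphi-\mu(\varphi)\|_{L^2(\mu)}&\le Ce^{-ct}\|\varphi-\mu(\varphi)\|_{L^2(\mu)},&&t\ge0,\label{intro2}\\
\|P_t\varphi\|_{L^4(\mu)}&\le\|\varphi\|_{L^2(\mu)},&&t\ge T,\label{intro3}\\
H(\pi P_t\,|\,\mu)&\le Ce^{-ct}H(\pi\,|\,\mu),&&t\ge0,\label{intro4}
\end{align}
for every $\varphi\in L^2(\mu)$ and every probability measure $\pi$. Here $\mu(\varphi)=\int\varphi\,d\mu$ and $H$ is the relative entropy. All the constants are independent of $\kappa$. In the viscous normalization above, this means relaxation in a time of order $1/\nu$, which cannot be improved.

The quadratic exponent in \eqref{intro1} is optimal too, and it matches the upper bound in \eqref{BLbounds}. For comparison, when the noise is non degenerate the general theory of Fokker--Planck equations gives a lower bound of order $\exp(-C|x|^{p+1})$, with $C$ depending on $\kappa$; see \cite[Ch.~3]{BKRS}. To our knowledge, out of thermal balance \eqref{intro1}--\eqref{intro4} were open for the Galerkin Navier--Stokes equations and for the Lorenz 96 model even at fixed $\kappa$.

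The argument for \eqref{intro1} is the following. To pass from the ball of radius $R$ to the ball of radius $2R$ we rescale by $R$, and we consider the power $\rho^\gamma$ with $\gamma$ a small multiple of $R^{-2}$. The scaling makes the diffusion small and the drift large. However, the concavity of the power produces a squared gradient in the directions of the noise, whose coefficient is as large as we wish. Since $N$ has no flux through spheres, the large part of the drift disappears from the energy estimates. So we can run a De Giorgi iteration with constants independent of $R$ and $\kappa$. It shows that the infimum of $\rho^\gamma$ loses at most a factor $2$ when the radius is doubled, and \eqref{intro1} follows.

The paper is organized as follows.

Section 2 contains moment estimates, a controllability result and two Liouville properties.

In Section 3 we compare the equation with a reference diffusion whose noise and drift are both of order one. This is where hypoellipticity enters quantitatively.

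Section 4 is devoted to the proof of \eqref{intro1}, and Section 5 to the proof of \eqref{intro2}--\eqref{intro4}. There we also show that the generator has discrete spectrum in $L^2(\mu)$.

In Section 6 we check the hypotheses for the Galerkin Navier--Stokes equations and for the Lorenz models. Comments on the assumptions and on the origin of the methods are collected in Section 7.

\section{Notation and preliminaries, controllability}

Hypotheses \ref{h1} and \ref{h2} are in force in Sections 2--5. We denote by $B_r$ the open ball with center $0$ and radius $r$, and by $|E|$ the Lebesgue measure of a set $E$. We put
$$\nabla_Z\varphi=(Z_j\cdot\nabla\varphi)_{j=1}^m,\qquad\Delta_Z\varphi=\sum_{j=1}^m(Z_j\cdot\nabla)^2\varphi,$$
so that the Kolmogorov operator of \eqref{sde} is
$$L=\Delta_Z+(\kappa N(x)-Ax+f)\cdot\nabla .$$
The letters $C,c$ denote positive constants that depend only on $N,A,f,Z_1,\dots,Z_m$, unless a further dependence is indicated. They never depend on $\kappa$.

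\begin{Lemma}\label{Le:moments}
The solutions of \eqref{sde} are global, and there is $\lambda>0$, independent of $\kappa$, such that
\begin{align}
\E\,e^{\lambda|X(t,x)|^2}&\le C\exp(\lambda e^{-\alpha t}|x|^2),&&t\ge0,\label{mom1}\\
\P\Big(\sup_{t\le1}|X(t,x)|\ge R\Big)&\le Ce^{\lambda(|x|^2-R^2)},&&R>0.\label{mom2}
\end{align}
Invariant probability measures exist, and each of them satisfies
\begin{equation}\label{mom3}
\int e^{\lambda|x|^2}\mu(dx)\le C .
\end{equation}
\end{Lemma}

\begin{proof}
Set $z=\sum_j|Z_j|^2$, $\lambda=\alpha/(8z)$ and $C_0=2z+2|f|^2/\alpha$. For $0<l\le\lambda$, Hypothesis \ref{h1} gives
$$Le^{l|x|^2}\le l\big(2z+4lz|x|^2+2|f||x|-2\alpha|x|^2\big)e^{l|x|^2}\le l(C_0-\alpha|x|^2)e^{l|x|^2}.$$
Hence $\exp(\lambda|X(s)|^2-\lambda C_0s)$ is a positive local supermartingale. This excludes explosion and yields \eqref{mom2}. With $l(s)=\lambda e^{-\alpha(t-s)}$, the process $\exp(l(s)|X(s)|^2-C_0\int_0^sl)$ is a positive local supermartingale in $[0,t]$, and \eqref{mom1} follows.

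Existence of $\mu$ is now a consequence of the Krylov--Bogoliubov theorem. By invariance and \eqref{mom1},
$$\int n\wedge e^{\lambda|x|^2}\,d\mu\le\int n\wedge C\exp(\lambda e^{-\alpha t}|x|^2)\,d\mu .$$
Letting first $t\to\infty$ and then $n\to\infty$ we get \eqref{mom3}.
\end{proof}

Until uniqueness is established in Theorem \ref{Th:lower}, $\mu$ denotes any invariant probability measure.

We shall often use the change of variables $x=Ry$, with $R\ge1$. It transforms $L$ into $h\Delta_Z+KY\cdot\nabla$, where
\begin{equation}\label{scaling}
h=R^{-2},\qquad K=\kappa R^{p-1},\qquad Y(y)=N(y)+K^{-1}(R^{-1}f-Ay).
\end{equation}
Thus $h\le1\le K$, and $Y$ belongs to the compact family of polynomial vector fields
$$\cY=\{\,y\mapsto N(y)+\theta(\zeta f-Ay):\ \theta,\zeta\in[0,1]\,\}.$$
If $\eta$ is a smooth radial function, then $\dv(\eta N)=0$ by Hypothesis \ref{h1}. Therefore
\begin{equation}\label{noflux}
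K\dv(\eta Y)=\dv\big(\eta\,(R^{-1}f-Ay)\big),
\end{equation}
and the right hand side does not contain $K$.

For $Y\in\cY$ and $e\in\R^d$, taking $p$ times the Lie bracket with the constant field $e$ we obtain
\begin{equation}\label{bracket}
[e,[e,\dots[e,Y]\dots]]=(e\cdot\nabla)^pY=p!\,N(e).
\end{equation}
By Hypothesis \ref{h2} and induction on $k$, every constant field is a linear combination of the $Z_j$ and of their iterated brackets with $Y,Z_1,\dots,Z_m$. The lengths of these brackets do not depend on $Y$. The same holds with $-Y$ in place of $Y$.

In particular, H\"ormander's theorem \cite{Ho} applies to $L^*$ and to $\partial_t-L$. So, for $\varphi\in C_b(\R^d)$ the function $u(t,x)=P_t\varphi(x)$ is a smooth solution of $\partial_tu=Lu$ for $t>0$. Moreover $\mu$ has a smooth density $\rho\ge0$, which solves
\begin{equation}\label{FP}
-\Delta_Z\rho+(\kappa N-Ax+f)\cdot\nabla\rho=(\operatorname{tr}A)\,\rho\ge0 .
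\end{equation}

Each $Y\in\cY$ is complete, because $|Y(y)\cdot y|\le C(1+|y|^2)$. We denote its flow by $e^{sY}$. Let $\cS_Y$ be the semigroup of diffeomorphisms generated by the maps $e^{sY}$, $s\ge0$, and by the translations along vectors of $E_0$.

\begin{Proposition}\label{Pr:control}
For every $Y\in\cY$ and $x,y\in\R^d$ there is $\Phi\in\cS_Y$ such that $\Phi(x)=y$.
\end{Proposition}

\begin{proof}
{\em Step 1: the case $Y=N$.} We use the following classical fact, see \cite[Ch.~8]{AS}. Let a family of complete smooth vector fields on $\R^d$ be bracket generating. Assume that each of its members either has its opposite in the family, or has a dense set of Poisson stable points. Then any point can be sent to any other one by a composition of forward flows of the family.

The flow of $N$ preserves the Lebesgue measure and every ball $B_r$, so its Poisson stable points are dense by the Poincar\'e recurrence theorem. By \eqref{bracket}, the fact above applies to the family $\mathcal F=\{N,\pm Z_1,\dots,\pm Z_m\}$.

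\smallskip

{\em Step 2: small $\theta$.} Fix $x,y\in\overline B_1$. Among all the maps
$$F(s)=e^{s_kV_k}\circ\dots\circ e^{s_1V_1}(x),\qquad V_i\in\mathcal F,\quad s\in(0,\infty)^k,\quad k\ge1,$$
and all the points $s^*$, choose those for which the rank of $F'(s^*)$ is maximal. The rank is constant near $s^*$, so that $F$ maps a neighborhood of $s^*$ onto a submanifold $\Sigma$. Every $V\in\mathcal F$ is tangent to $\Sigma$, since otherwise composing with $e^{tV}$ for small $t>0$ would increase the rank. Then all the brackets are tangent to $\Sigma$, and the rank is $d$.

By Step 1 there is $\Psi\in\cS_N$ with $\Psi(F(s^*))=y$, and $\Psi\circ F$ is a submersion at $s^*$. Replace $N$ by $Y=N+\theta(\zeta f-A\,\cdot)$ in all the flows that form $\Psi\circ F$. By the implicit function theorem, if $\theta$ is small and $(x',y')$ is close to $(x,y)$, then some element of $\cS_Y$ sends $x'$ to $y'$. By compactness there is $\theta_0>0$ such that the statement holds for all $x,y\in\overline B_1$, $\theta\le\theta_0$ and $\zeta\in[0,1]$.

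\smallskip

{\em Step 3: the general case.} The dilation $y=\ell y'$ preserves $E_0$. It transforms $Y$ into a positive multiple of the element of $\cY$ with parameters $\theta\ell^{1-p}$ and $\zeta/\ell$. Since $p\ge2$, it is enough to take $\ell$ large and to apply Step 2.
\end{proof}

\begin{Corollary}\label{Co:liouville}
Let $Y\in\cY$. All the derivatives below are meant in the sense of distributions.
\begin{itemize}
\item[(i)] If $v\in L^\infty(\R^d)$, $\nabla_Zv=0$ and $Y\cdot\nabla v\le0$, then $v$ is constant.
\item[(ii)] If $v\in L^\infty((0,1)\times B_5)$, $\nabla_Zv=0$ and $\partial_sv=Y\cdot\nabla v$, then $v$ is constant.
\end{itemize}
\end{Corollary}

\begin{proof}
(i) Let $0\le\phi\in C_c^\infty(\R^d)$, and let $\phi_s$ be the density of the image of $\phi\,dy$ under $e^{sY}$. Since $\partial_s\phi_s=-\dv(\phi_sY)$, the integral $\int v\phi_s\,dy$ is nonincreasing in $s$. Hence $v\circ e^{sY}\le v$ a.e.\ for $s\ge0$, and so $v\circ\Phi\le v$ a.e.\ for every $\Phi\in\cS_Y$. If $x,y$ are Lebesgue points of $v$, we choose $\Phi\in\cS_Y$ with $\Phi(x)=y$ and we get $v(y)\le v(x)$. Exchanging $x$ and $y$ gives the conclusion.

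(ii) Assume that $e\cdot\nabla v=0$ for some $e\in\R^d$. Applying $(e\cdot\nabla)^p$ to the equation and using \eqref{bracket}, we get $N(e)\cdot\nabla v=0$. By Hypothesis \ref{h2} we have $\nabla v=0$, and then $\partial_sv=0$.
\end{proof}

\section{Comparison with a reference diffusion}

Let $\T=\R^d/(20\Z)^d$. We regard $B_9$ as a subset of $\T$, and we denote by $\|\cdot\|_q$ the norm of $L^q(\T,dy)$. We fix a radial function $\chi\in C_c^\infty(B_7)$ equal to $1$ in $B_6$. We also fix $\psi\in C^\infty(\T)$ that vanishes in $\overline B_5$ and is positive elsewhere. Set
$$Du=\Delta_Zu+\dv(\psi^2\nabla u),\qquad\cE(u,v)=\int_\T\big(\nabla_Zu\cdot\nabla_Zv+\psi^2\,\nabla u\cdot\nabla v\big)\,dy,$$
and $\cE(u)=\cE(u,u)$. For $b=\pm\chi Y$ with $Y\in\cY$, let $S_\tau$ be the Markov semigroup on $\T$ generated by
$$D+b\cdot\nabla=\sum_{j=1}^m(Z_j\cdot\nabla)^2+\sum_{i=1}^d(\psi\partial_i)^2+(b+\psi\nabla\psi)\cdot\nabla .$$

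We need the following estimate of Kusuoka and Stroock \cite[\S3]{KS}. Let $V_0,\dots,V_n$ be vector fields on $\R^d$, bounded together with all their derivatives. Assume that $\sum_V(V(y)\cdot\xi)^2\ge c_0|\xi|^2$ for all $y,\xi$, where $V$ runs over $V_1,\dots,V_n$ and their iterated brackets with $V_0,\dots,V_n$ of length at most $\ell$. Then the diffusion generated by $\sum_{i\ge1}V_i^2+V_0$ has a smooth transition density. For $\tau\le1$ this density and its gradient are bounded by $C\tau^{-Q}e^{-|x-y|^2/(C\tau)}$, where $C$ and $Q$ depend only on $d,n,\ell,c_0$ and on the bounds for the fields and their derivatives.

Our operator is elliptic outside $\overline B_5$. At the points of $\overline B_5$ its drift agrees with $\pm Y$ to infinite order, so the bracket condition holds by \eqref{bracket}. Since $\T\times\cY$ is compact, the assumptions hold uniformly for the periodic extensions of the fields. Summing over the periods, we find $Q>0$ such that the kernel of $S_\tau$ satisfies
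\begin{equation}\label{KS}
s_\tau(x,y)+|\nabla_ys_\tau(x,y)|\le C\tau^{-Q},\qquad x,y\in\T,\quad0<\tau\le1,
\end{equation}
for all the above choices of $b$.

The next lemma transfers the smoothing of $S_\tau$ to equations whose diffusion coefficient is arbitrarily small.

\begin{Lemma}\label{Le:comparison}
Let $b=\pm\chi Y$ with $Y\in\cY$, and let $\delta\in[0,1]$, $\tau\in(0,1]$. Let $u$ be Lipschitz continuous in $[0,\tau]\times\T$, and assume that
\begin{equation}\label{sub}
\partial_su\le\delta Du+b\cdot\nabla u+g
\end{equation}
in the sense of distributions, with $g\in L^2$. Then
$$\big\|(u(\tau)-S_\tau u(0))_+\big\|_2^2\le C\int_0^\tau\big(\cE(u(s))+\|g(s)\|_2^2\big)\,ds .$$
\end{Lemma}

\begin{proof}
Let $0\le\phi\in C^\infty(\T)$ and set $\phi_s=S_{\tau-s}^*\phi$. This function is smooth and nonnegative, and it solves $-\partial_s\phi_s=D\phi_s-\dv(b\phi_s)$. Therefore
$$\frac d{ds}\|\phi_s\|_2^2=2\cE(\phi_s)+\int_\T(\dv b)\,\phi_s^2\,dy,$$
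and Gronwall's lemma gives
$$\sup_{s\le\tau}\|\phi_s\|_2^2+\int_0^\tau\cE(\phi_s)\,ds\le C\|\phi\|_2^2 .$$
Testing \eqref{sub} with $\phi_s$ we obtain
$$\int_\T(u(\tau)-S_\tau u(0))\,\phi\,dy\le\int_0^\tau\Big((1-\delta)\,\cE(u(s),\phi_s)+\int_\T g(s)\phi_s\,dy\Big)ds .$$
We conclude by the Cauchy--Schwarz inequality, taking the supremum over $\phi\ge0$ with $\|\phi\|_2\le1$.
\end{proof}

The lemma can be localized. Let $v$ be a Lipschitz function such that
\begin{equation}\label{locsub}
\partial_sv\le\delta\Delta_Zv+b\cdot\nabla v\quad\text{in }(0,1)\times B_5,
\end{equation}
and let $0\le\eta\in C_c^\infty(B_5)$. Since $\psi=0$ in $B_5$, the function $u=\eta v$ satisfies \eqref{sub} with
\begin{equation}\label{g}
g=-2\delta\,\nabla_Z\eta\cdot\nabla_Zv-\delta v\,\Delta_Z\eta-v\,b\cdot\nabla\eta .
\end{equation}

\begin{Corollary}\label{Co:nash}
Let $Y\in\cY$, $\delta\in[0,1]$, and let $v\ge0$ be a Lipschitz function such that $Y\cdot\nabla v\le\delta\Delta_Zv$ in $B_5$. Then for $2\le r<r'\le3$ and $\tau\in(0,1]$,
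$$\int_{B_r}v^2dy\le C\tau^{-2Q}\Big(\int_{B_{r'}}v\,dy\Big)^2+\frac{C\tau}{(r'-r)^4}\int_{B_{r'}}\big(v^2+|\nabla_Zv|^2\big)dy .$$
\end{Corollary}

\begin{proof}
The time independent function $v$ satisfies \eqref{locsub} with $b=-\chi Y$. Let $\eta$ be a standard cutoff function between $B_r$ and $B_{r'}$, and set $u=\eta v$. Then $0\le u\le S_\tau u+(u-S_\tau u)_+$. We estimate the first term by \eqref{KS}, and the second one by Lemma \ref{Le:comparison} and \eqref{g}.
\end{proof}

\begin{Corollary}\label{Co:strong}
Let $v_n$ be uniformly bounded Lipschitz functions that satisfy \eqref{locsub}, with $\delta_n\in[0,1]$ and $b_n=\pm\chi Y_n$, $Y_n\in\cY$. Assume that $\nabla_Zv_n$ is bounded in $L^2((0,1)\times B_5)$. Assume also that there is a constant $\bar v$ such that $v_n(s)\to\bar v$ weakly in $L^2(B_5)$ for every $s$. Then $v_n\to\bar v$ in $L^1((0,1)\times B_3)$.
\end{Corollary}

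\begin{proof}
Subtracting $\bar v$, we may assume that $\bar v=0$. Let $\eta$ be a cutoff function between $B_3$ and $B_4$, set $u_n=\eta v_n$, and let $S^n_\tau$ be the semigroup associated with $b_n$. Fix $\tau\in(0,1)$. We apply Lemma \ref{Le:comparison} in each interval $[s,s+\tau]$ and we integrate with respect to $s$. This gives
$$\int_0^1\|(u_n(s))_+\|_2^2\,ds\le2\int_0^{1-\tau}\|S^n_\tau u_n(s)\|_2^2\,ds+M\tau,$$
with $M$ independent of $n$ and $\tau$. By \eqref{KS} the functions $s^n_\tau(x,\cdot)$, $x\in\T$, $n\ge1$, lie in a compact subset of $L^2(\T)$. So $S_\tau^nu_n(s)\to0$ uniformly in $\T$ for every $s$, and the integral on the right hand side tends to $0$. Since $\tau$ is arbitrary, $(u_n)_+\to0$ in $L^2$. Finally $|u_n|=2(u_n)_+-u_n$, and the integral of $u_n$ tends to $0$ by weak convergence.
\end{proof}

A third consequence is an upper bound for the transition probabilities of \eqref{sde}.

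\begin{Proposition}\label{Pr:upper}
For every Borel set $E\subset\R^d$, $x\in\R^d$ and $R\ge1$ we have
\begin{align}
\P(X(1,x)\in E)&\le CR^{4Q}|E\cap B_R|+Ce^{\lambda(|x|^2-R^2)},\label{up1}\\
\mu(E)&\le CR^{4Q}|E|+Ce^{-\lambda R^2}.\label{up2}
\end{align}
In particular, $\mu(E)\to0$ as $|E|\to0$, uniformly in $\kappa$.
\end{Proposition}

\begin{proof}
Let $h,K,Y$ be given by \eqref{scaling}, and let $T_t^\pm$ be the semigroups on $\T$ generated by $hD\pm K\chi Y\cdot\nabla$. We claim that
\begin{equation}\label{ultra}
\|T_1^+\|_{L^1(\T)\to L^\infty(\T)}\le Ch^{-2Q}.
\end{equation}

Let $u_0\ge0$ be smooth with $\|u_0\|_1=1$, and set $u(t)=T_t^\pm u_0$. By \eqref{noflux} we have $|K\dv(\chi Y)|\le C$. So, for $0\le s\le t\le1$,
\begin{equation}\label{energyT}
\|u(t)\|_1\le C,\qquad\|u(t)\|_2^2+h\int_s^t\cE(u(\sigma))\,d\sigma\le C\|u(s)\|_2^2 .
\end{equation}
The function $\sigma\mapsto u(s+\sigma/K)$ satisfies \eqref{sub} with $\delta=h/K$ and $g=0$. Let $0<\tau\le t\le1/3$ and $s\in[t,2t]$, so that $s+\tau/K\le3t$. By \eqref{energyT}, Lemma \ref{Le:comparison} and \eqref{KS},
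$$\|u(3t)\|_2^2\le C\|u(s+\tau/K)\|_2^2\le C\tau^{-2Q}+CK\int_s^{s+\tau/K}\cE(u(\sigma))\,d\sigma .$$
Averaging over $s\in[t,2t]$ removes the factor $K$. Using \eqref{energyT} once more we get
$$\|u(3t)\|_2^2\le C\tau^{-2Q}+\frac{C\tau}t\int_t^{3t}\cE(u(\sigma))\,d\sigma\le C\tau^{-2Q}+\frac{C_1\tau}{ht}\|u(t)\|_2^2 .$$
We choose $\tau=\beta ht$, where $\beta\in(0,1]$ is such that $3^{2Q}C_1\beta\le1/2$. Then
$$(3t)^{2Q}\|u(3t)\|_2^2\le Ch^{-2Q}+\tfrac12\,t^{2Q}\|u(t)\|_2^2,\qquad0<t\le1/3 .$$
The supremum of $t^{2Q}\|u(t)\|_2^2$ in $(0,1]$ is finite, hence it does not exceed $Ch^{-2Q}$. So $T^\pm_{1/2}$ maps $L^1$ into $L^2$ with norm at most $Ch^{-Q}$.

The generators of $(T_t^+)^*$ and $T_t^-$ differ by the bounded potential $K\dv(\chi Y)$. Therefore $(T_t^+)^*\le e^{Ct}T_t^-$ on nonnegative functions. By duality $T_{1/2}^+$ maps $L^2$ into $L^\infty$ with norm at most $Ch^{-Q}$, and \eqref{ultra} is proved.

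Up to its exit time from $B_1$, the process $X(\cdot,x)/R$ has the same law as the diffusion associated with $T_t^+$. So \eqref{up1} follows from \eqref{ultra} and \eqref{mom2}. Integrating \eqref{up1} with respect to $\mu$ and using \eqref{mom3} we obtain \eqref{up2}.
\end{proof}

\section{Lower bounds for the invariant density}

The following lemma concerns a viscous Hamilton--Jacobi inequality. It is essential that $\Lambda$ does not depend on $h$ and $K$.

\begin{Lemma}\label{Le:growth}
For every $\sigma>0$ there is $\Lambda\ge1$ with the following property. Let $\kappa,R\ge1$, and let $h,K,Y$ be given by \eqref{scaling}. Let $w\in C^\infty(\R^d)$ satisfy $w\le1$, $|\{w\le0\}\cap B_1|\ge\sigma$, and
\begin{equation}\label{HJ}
-h\Delta_Zw+\Lambda|\nabla_Zw|^2+KY\cdot\nabla w\le0\quad\text{in }\{w>0\}.
\end{equation}
Then $w\le1/2$ in $B_2$.
\end{Lemma}

\begin{proof}
{\em Step 1: energy estimates.} Let $k\ge0$ and $v=(w-k)_+$, so that $0\le v\le1$. Take smooth convex functions $F_n$ that vanish in $(-\infty,k]$, with $0\le F_n'\le1$ and $F_n'\to1$ in $(k,\infty)$. We multiply \eqref{HJ} by $F_n'(w)$, we use the inequality $\Delta_ZF_n(w)\ge F_n'(w)\Delta_Zw$, and we let $n\to\infty$. We obtain
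\begin{equation}\label{HJv}
-h\Delta_Zv+\Lambda|\nabla_Zv|^2+KY\cdot\nabla v\le0
\end{equation}
in the sense of distributions in $\R^d$. In particular,
\begin{equation}\label{subv}
Y\cdot\nabla v\le\delta\Delta_Zv,\qquad\delta=h/K\le1 .
\end{equation}
Let $0<r<r'\le r+1$, and test \eqref{HJv} with a radial cutoff function $\eta$ between $B_r$ and $B_{r'}$. By \eqref{noflux},
\begin{equation}\label{caccio}
\Lambda\int_{B_r}|\nabla_Zv|^2dy\le\int v\,\big(h\Delta_Z\eta+K\dv(\eta Y)\big)dy\le\frac{C(1+r')}{(r'-r)^2}\int_{B_{r'}}v\,dy .
\end{equation}

\smallskip

{\em Step 2: iteration.} We show that there is $a_*\in(0,1]$, independent of $\kappa$, $R$ and $\Lambda\ge1$, such that
\begin{equation}\label{small}
|\{w>1/4\}\cap B_3|\le a_*\quad\Longrightarrow\quad w\le1/2\ \text{ in }B_2 .
\end{equation}
For $j\ge0$ set
$$k_j=\tfrac12-2^{-j-2},\qquad r_j=2+2^{-j},\qquad r_j'=\tfrac12(r_j+r_{j+1}),\qquad a_j=|\{w>k_j\}\cap B_{r_j}|,$$
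and let $v_j=(w-k_j)_+$. By \eqref{caccio},
$$\int_{B_{r_j'}}v_j\,dy\le a_j,\qquad\int_{B_{r_j'}}\big(v_j^2+|\nabla_Zv_j|^2\big)dy\le C4^ja_j .$$
In view of \eqref{subv} we may apply Corollary \ref{Co:nash} with radii $r_{j+1}$ and $r_j'$. Since $v_j>2^{-j-3}$ in $\{w>k_{j+1}\}$, we get
$$a_{j+1}\le4^{j+3}\int_{B_{r_{j+1}}}v_j^2\,dy\le C2^{8j}\big(\tau^{-2Q}a_j^2+\tau a_j\big),\qquad0<\tau\le1 .$$
The sequence $(a_j)$ is nonincreasing. Assume that $a_0\le1$, and put $\omega=1/(2Q+1)$. If $a_j>0$ we take $\tau=a_j^\omega$, and in any case we find
$$a_{j+1}\le C2^{8j}a_j^{1+\omega}.$$
If $Ca_0^\omega\le2^{-8/\omega}$, then $a_j\le2^{-8j/\omega}a_0$ by induction. So $|\{w>1/2\}\cap B_2|=0$, and \eqref{small} follows since $w$ is continuous.

\smallskip

{\em Step 3: choice of $\Lambda$.} Assume that the statement is false. By \eqref{small} there are $\Lambda_n\to\infty$, parameters $h_n,K_n,Y_n$ and functions $w_n$ as in the statement, such that $v_n=(w_n)_+$ satisfies
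\begin{equation}\label{twosets}
|\{v_n=0\}\cap B_1|\ge\sigma,\qquad|\{v_n>1/4\}\cap B_3|>a_* .
\end{equation}
Along a subsequence, $Y_n\to Y\in\cY$ and $v_n\to v$ weakly$^*$ in $L^\infty(\R^d)$. By \eqref{caccio}, $\nabla_Zv_n\to0$ in $L^2(B_r)$ for every $r$. So $\nabla_Zv=0$, and passing to the limit in \eqref{subv} we get $Y\cdot\nabla v\le0$ in $\R^d$. By Corollary \ref{Co:liouville}(i), $v$ is constant.

Corollary \ref{Co:strong}, applied to the time independent functions $v_n$ with $b_n=-\chi Y_n$, shows that $v_n$ converges to this constant in $L^1(B_3)$. This contradicts \eqref{twosets}.
\end{proof}

We can now prove the Gaussian lower bound.

\begin{Theorem}\label{Th:lower}
Let Hypotheses \ref{h1} and \ref{h2} hold. For every $\kappa\ge1$ equation \eqref{sde} has a unique invariant probability measure. There are $c,C>0$, independent of $\kappa$, such that its density satisfies
$$\rho(x)\ge c\,e^{-C|x|^2},\qquad x\in\R^d .$$
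\end{Theorem}

\begin{proof}
By \eqref{mom3} there is $R_0\ge1$ such that $\mu(B_{R_0})\ge1/2$. Set $M_0=1/(4|B_{R_0}|)$. Then $\mu(\{\rho\ge M_0\}\cap B_{R_0})\ge1/4$. By \eqref{up2} there is $\sigma\in(0,|B_1|]$ such that
\begin{equation}\label{start}
|\{y\in B_1:\ \rho(Ry)\ge M\}|\ge\sigma
\end{equation}
holds for $R=R_0$ and $M=M_0$. The numbers $R_0,M_0,\sigma$ do not depend on $\kappa$. Let $\Lambda$ be given by Lemma \ref{Le:growth} for this $\sigma$.

We claim that if \eqref{start} holds for some $R\ge1$ and $M>0$, then
\begin{equation}\label{doubling}
\rho\ge M\,4^{-\Lambda R^2}\quad\text{in }B_{2R}.
\end{equation}
Indeed, for $\eps>0$ set
$$u(y)=\frac{\rho(Ry)+\eps}M,\qquad\gamma=\frac h{2\Lambda}=\frac1{2\Lambda R^2},\qquad w=1-u^\gamma .$$
By \eqref{FP} we have $-h\Delta_Zu+KY\cdot\nabla u\ge0$. The chain rule gives
$$-h\Delta_Zw+KY\cdot\nabla w+h\,\frac{1-\gamma}\gamma\,\frac{|\nabla_Zw|^2}{u^\gamma}=-\gamma u^{\gamma-1}\big(-h\Delta_Zu+KY\cdot\nabla u\big)\le0 .$$
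In $\{w>0\}$ we have $u^\gamma<1$, and $h(1-\gamma)/\gamma\ge\Lambda$ because $\gamma\le1/2$. So \eqref{HJ} holds. Moreover $w\le1$, and $|\{w\le0\}\cap B_1|\ge\sigma$ by \eqref{start}. Lemma \ref{Le:growth} yields $u^\gamma\ge1/2$ in $B_2$, and letting $\eps\to0$ we obtain \eqref{doubling}.

Since $\sigma\le|B_1|$, estimate \eqref{doubling} implies \eqref{start} with $2R$ and $M4^{-\Lambda R^2}$ in place of $R$ and $M$. Setting $R_k=2^kR_0$, we get by induction
$$\inf_{B_{R_k}}\rho\ge M_0\,4^{-\Lambda(R_0^2+\dots+R_{k-1}^2)}\ge M_0\,4^{-\Lambda R_k^2/3},\qquad k\ge1 .$$
Given $x$, the smallest $k\ge1$ such that $|x|<R_k$ satisfies $R_k\le2\max\{R_0,|x|\}$. The lower bound follows.

We have shown that every invariant probability measure is equivalent to the Lebesgue measure. Since distinct ergodic measures are mutually singular, there is only one.
\end{proof}

\section{Hypercontractivity and convergence to equilibrium}

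Theorem \ref{Th:lower} allows us to replace the Lebesgue measure by $\mu$ in \eqref{up1}, at the price of a factor $e^{CR^2}$. The Gaussian tail in \eqref{up1} compensates a factor of this order, and of no higher order.

\begin{Proposition}\label{Pr:hyperbounded}
There are $r>2$ and $t_0\ge1$, independent of $\kappa$, such that for every $x\in\R^d$
\begin{align}
|P_1\varphi(x)|&\le Ce^{\lambda|x|^2}\|\varphi\|_{L^r(\mu)},&&\varphi\in L^r(\mu),\label{point1}\\
|P_{t_0}\varphi(x)|&\le Ce^{\lambda|x|^2/4}\|\varphi\|_{L^2(\mu)},&&\varphi\in L^2(\mu).\label{point2}
\end{align}
Consequently,
\begin{equation}\label{24}
\|P_{t_0}\varphi\|_{L^4(\mu)}\le C\|\varphi\|_{L^2(\mu)} .
\end{equation}
\end{Proposition}

\begin{proof}
By Theorem \ref{Th:lower} there is $C_2>0$ such that $R^{4Q}|E\cap B_R|\le Ce^{C_2R^2}\mu(E)$ for all $R\ge1$. If $\mu(E)>0$, we use \eqref{up1} with
$$R^2=1+\frac1{C_2+\lambda}\log\frac1{\mu(E)},$$
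and if $\mu(E)=0$ we let $R\to\infty$. In both cases,
$$\P(X(1,x)\in E)\le Ce^{\lambda|x|^2}\mu(E)^\vartheta,\qquad\vartheta=\frac\lambda{C_2+\lambda}.$$
Set $r=2/\vartheta$. If $\|\varphi\|_{L^r(\mu)}\le1$, then $\mu(|\varphi|>s)\le s^{-r}$. Therefore
$$P_1|\varphi|(x)=\int_0^\infty\P\big(|\varphi(X(1,x))|>s\big)ds\le1+Ce^{\lambda|x|^2}\int_1^\infty s^{-2}ds,$$
which is \eqref{point1}. Applying $P_t$ and using \eqref{mom1} we get
\begin{equation}\label{point3}
|P_{t+1}\varphi(x)|\le C\exp(\lambda e^{-\alpha t}|x|^2)\,\|\varphi\|_{L^r(\mu)} .
\end{equation}

Let $t_1=1+\alpha^{-1}\log(2r)$. By \eqref{point3} and \eqref{mom3}, $P_{t_1}$ maps $L^r(\mu)$ into $L^{2r}(\mu)$ with norm at most $C$. It is also a contraction in $L^1(\mu)$. By the Riesz--Thorin theorem, for $1<q\le r$ it maps $L^q(\mu)$ into $L^{\tilde q}(\mu)$ with norm at most $C$, where
$$1-\frac1{\tilde q}=\frac{2r-1}{2r-2}\Big(1-\frac1q\Big).$$
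Starting from $q=2$, after a number $n$ of steps that depends only on $r$ we reach an exponent larger than $r$. So $P_{nt_1}$ maps $L^2(\mu)$ into $L^r(\mu)$ with norm at most $C$. Now \eqref{point2} follows from \eqref{point3}, with $t_0=nt_1+1+\alpha^{-1}\log4$. Finally \eqref{24} follows from \eqref{point2} and \eqref{mom3}.
\end{proof}

We also need a weak form of mixing, uniform in $\kappa$. In the setting of \cite{BL} it is a consequence of the results of that paper. We include a short proof that covers our assumptions.

\begin{Lemma}\label{Le:mixing}
For every $\beta>0$ there is $t_\beta>0$, independent of $\kappa$, such that
$$\|P_{t_\beta}\varphi-\mu(\varphi)\|_{L^2(\mu)}\le\beta\|\varphi\|_{L^\infty(\mu)},\qquad\varphi\in L^\infty(\mu).$$
\end{Lemma}

\begin{proof}
By approximation it is enough to consider continuous functions with $|\varphi|\le1$. Set $u(t,x)=P_t\varphi(x)$, and let $X$ be a stationary solution of \eqref{sde}. The process $u(t-s,X(s))$, $0\le s<t$, is a martingale bounded by $1$. By It\^o's formula its quadratic variation is $2\int_0^s|\nabla_Zu|^2(t-\sigma,X(\sigma))\,d\sigma$. Since $t$ is arbitrary,
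\begin{equation}\label{dissipation}
\int_0^\infty\!\!\int|\nabla_Zu|^2\,d\mu\,dt\le1 .
\end{equation}

Assume that the statement is false. The variance of $P_t\varphi$ is nonincreasing in $t$. So there are parameters $\kappa_n$, with invariant measures $\mu_n$, and functions $u_n$ as above, such that
\begin{equation}\label{variance}
\operatorname{Var}_{\mu_n}(u_n(t))\ge\beta^2,\qquad0\le t\le n .
\end{equation}
By \eqref{mom3} we can fix $R\ge1$ such that $\mu_n(\R^d\setminus B_R)\le\beta^2/8$ for all $n$. Let $h,K_n,Y_n$ be given by \eqref{scaling}.

For $n\ge3$ the interval $[1,n]$ contains at least $(n-2)K_n$ non overlapping intervals of length $1/K_n$. By \eqref{dissipation}, one of them, say $[t_n,t_n+1/K_n]$, contributes at most $1/((n-2)K_n)$ to the integral. Set
$$v_n(s,y)=u_n(t_n+s/K_n,Ry),\qquad0\le s\le1 .$$
By Theorem \ref{Th:lower} the densities of $\mu_n$ are uniformly bounded from below in $B_{5R}$. Hence
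$$\partial_sv_n=\frac h{K_n}\Delta_Zv_n+Y_n\cdot\nabla v_n,\qquad\int_0^1\!\!\int_{B_5}|\nabla_Zv_n|^2\,dy\,ds\le\frac{C(R)}{n-2}.$$
Along a subsequence, $Y_n\to Y\in\cY$ and $v_n$ converges weakly$^*$ in $L^\infty((0,1)\times B_5)$. By Corollary \ref{Co:liouville}(ii) the limit is a constant $\bar v\in[-1,1]$. For $\phi\in C_c^\infty(B_5)$, the equation shows that the functions $s\mapsto\int v_n(s)\phi\,dy$ are uniformly Lipschitz continuous. So $v_n(s)\to\bar v$ weakly in $L^2(B_5)$ for every $s$.

By Corollary \ref{Co:strong} there are $s_n\in[0,1]$ such that $v_n(s_n)\to\bar v$ in $L^1(B_3)$. Set $t_n'=t_n+s_n/K_n\le n$. Then $u_n(t_n')\to\bar v$ in Lebesgue measure in $B_R$, and by \eqref{up2} we get $\int_{B_R}|u_n(t_n')-\bar v|^2d\mu_n\to0$. The integral over $\R^d\setminus B_R$ does not exceed $\beta^2/2$. This contradicts \eqref{variance}.
\end{proof}

\begin{Theorem}\label{Th:main}
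Let Hypotheses \ref{h1} and \ref{h2} hold. There are $T,C,c>0$, independent of $\kappa\ge1$, such that for every $\varphi\in L^2(\mu)$ and every probability measure $\pi$ on $\R^d$:
\begin{itemize}
\item[(i)] $\|P_t\varphi-\mu(\varphi)\|_{L^2(\mu)}\le Ce^{-ct}\|\varphi-\mu(\varphi)\|_{L^2(\mu)}$ for $t\ge0$;
\item[(ii)] $\|P_t\varphi\|_{L^4(\mu)}\le\|\varphi\|_{L^2(\mu)}$ for $t\ge T$;
\item[(iii)] $H(\pi P_t\,|\,\mu)\le2e^{-ct}H(\pi\,|\,\mu)$ for $t\ge0$;
\item[(iv)] $H(\pi P_t\,|\,\mu)\le Ce^{-ct}\big(1+\int|x|^2\pi(dx)\big)$ for $t\ge1$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $\|g\|_{L^4(\mu)}=1$. Write $g=g_1+g_2$, where $g_1=g$ in $\{|g|\le\beta^{-1/2}\}$ and $g_1=0$ elsewhere. Then $\|g_2\|_{L^2(\mu)}\le\beta^{1/2}$. Applying Lemma \ref{Le:mixing} to $g_1$ we get $\|P_{t_\beta}g-\mu(g)\|_{L^2(\mu)}\le2\beta^{1/2}$. Together with \eqref{24}, this gives
$$\|P_{t_\beta+t_0}\varphi-\mu(\varphi)\|_{L^2(\mu)}\le C\beta^{1/2}\|\varphi-\mu(\varphi)\|_{L^2(\mu)} .$$
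We choose $\beta$ such that $C\beta^{1/2}\le1/2$, and we iterate.

\smallskip

(ii) Write $\varphi=a+\varphi_0$, with $a=\mu(\varphi)$. By (i) and \eqref{24} there is $T$ such that, for $t\ge T$, the function $g=P_t\varphi_0$ satisfies $\|g\|_{L^4(\mu)}\le\frac12\|\varphi_0\|_{L^2(\mu)}$. Since $\mu(g)=0$ and $4ag^3\le2a^2g^2+2g^4$,
$$\int(a+g)^4d\mu\le a^4+8a^2\|g\|_{L^4(\mu)}^2+3\|g\|_{L^4(\mu)}^4\le\big(a^2+\|\varphi_0\|_{L^2(\mu)}^2\big)^2=\|\varphi\|_{L^2(\mu)}^4 .$$

\smallskip

(iii) We use the variational formula
$$H(\pi\,|\,\mu)=\sup_\phi\big(\pi(\phi)-\log\mu(e^\phi)\big),$$
where $\phi$ runs over the bounded Borel functions. By Jensen's inequality and (ii),
$$\mu(e^{2P_T\phi})\le\|P_Te^{\phi/2}\|_{L^4(\mu)}^4\le\mu(e^\phi)^2 .$$
Therefore
$$\pi(P_T\phi)\le\tfrac12H(\pi\,|\,\mu)+\tfrac12\log\mu(e^{2P_T\phi})\le\tfrac12H(\pi\,|\,\mu)+\log\mu(e^\phi),$$
that is, $H(\pi P_T\,|\,\mu)\le\frac12H(\pi\,|\,\mu)$. Since $H(\pi P_t\,|\,\mu)$ is nonincreasing in $t$, (iii) holds for any $c\le T^{-1}\log2$.

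\smallskip

(iv) By Jensen's inequality and \eqref{point1},
$$P_1\phi(x)\le r\log P_1(e^{\phi/r})(x)\le C(1+|x|^2)+\log\mu(e^\phi).$$
Integrating with respect to $\pi$ we obtain $H(\pi P_1\,|\,\mu)\le C(1+\int|x|^2d\pi)$. The conclusion follows from (iii).
\end{proof}

\begin{Corollary}\label{Co:spectrum}
$P_{t_0}$ is a Hilbert--Schmidt operator in $L^2(\mu)$, with norm bounded independently of $\kappa$. The spectrum of the generator of $P_t$ in $L^2(\mu)$ consists of isolated eigenvalues $z_k$ of finite algebraic multiplicity. Counting multiplicities, we have
$$\sum_ke^{2t_0\operatorname{Re}z_k}\le C .$$
\end{Corollary}

\begin{proof}
By \eqref{point2}, $P_{t_0}$ has a kernel $G$ with respect to $\mu$ such that $\|G(x,\cdot)\|_{L^2(\mu)}\le Ce^{\lambda|x|^2/4}$. The first statement follows from \eqref{mom3}. The second one holds for the generator of any eventually compact semigroup, see \cite[Ch.~V, \S3]{EN}. To prove the estimate, we restrict $P_{t_0}$ to the sum of finitely many generalized eigenspaces. There its eigenvalues are $e^{t_0z_k}$, and by Schur's inequality the sum of their squared moduli does not exceed the squared Hilbert--Schmidt norm.
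\end{proof}

\begin{Remark}\label{Re:sharp}
By \eqref{mom3}, the exponent $|x|^2$ in Theorem \ref{Th:lower} cannot be replaced by a smaller power. The time scale in Theorem \ref{Th:main} is optimal as well. Indeed, let $\varphi(x)=|x|^2-\int|y|^2\mu(dy)$. The function $L\varphi$ is a quadratic polynomial independent of $\kappa$, so that $\|L\varphi\|_{L^2(\mu)}\le C$. By Theorem \ref{Th:lower}, $\|\varphi\|_{L^2(\mu)}\ge c$. The identity $P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds$ then gives
$$\|P_t\varphi\|_{L^2(\mu)}\ge(1-Ct)\|\varphi\|_{L^2(\mu)} .$$
So the relaxation time is bounded from below, uniformly in $\kappa$.
\end{Remark}

\section{Some models from fluid dynamics}

\subsection{Galerkin Navier--Stokes equations}

Fix $n\ge2$, and let
$$\mathcal K=\{k\in\Z^2:\ 0<\max(|k_1|,|k_2|)\le n\},\qquad\mathsf e_k(\xi)=e^{ik\cdot\xi},\quad\xi\in\R^2/(2\pi\Z)^2 .$$
We identify $\R^d$ with the space of real vorticities $\omega=\sum_{k\in\mathcal K}\omega_k\mathsf e_k$, endowed with the $L^2$ norm, and we denote by $\Pi$ the orthogonal projection on it. We take
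$$N(\omega)=-\Pi(\nabla^\perp\Delta^{-1}\omega\cdot\nabla\omega),\qquad A=-\Delta,$$
and an arbitrary force $f$. We assume that $E_0$ contains the four functions
$$\cos\xi_1,\quad\sin\xi_1,\quad\cos(\xi_1+\xi_2),\quad\sin(\xi_1+\xi_2).$$
Conservation of enstrophy gives $N(\omega)\cdot\omega=0$. Since $0\notin\mathcal K$, the $k$-th Fourier coefficient of $N(\omega)$ does not contain the variable $\omega_k$, so that $\dv N=0$. Thus Hypothesis \ref{h1} holds.

Hypothesis \ref{h2} is checked as in \cite{EM,HM}. The complexification of $\bigcup_kE_k$ is invariant under the symmetric bilinear form associated with $N$. This form sends $(\mathsf e_j,\mathsf e_l)$ to a nonzero multiple of
$$(j^\perp\cdot l)\,(|j|^{-2}-|l|^{-2})\,\Pi\mathsf e_{j+l}.$$
Let $\mathcal G$ be the symmetric set of all $k\in\mathcal K$ such that $\mathsf e_k$ belongs to the complexification. If $j,l\in\mathcal G$ are not parallel, $|j|\ne|l|$ and $j+l\in\mathcal K$, then $j+l\in\mathcal G$. From $\pm(1,0)$ and $\pm(1,1)$ we get in this order
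\begin{gather*}
(0,1)=(1,1)-(1,0),\qquad(2,1)=(1,1)+(1,0),\\
(2,0)=(2,1)-(0,1),\qquad(1,-1)=(2,0)-(1,1).
\end{gather*}
Adding $\pm(1,0)$ and $\pm(0,1)$ repeatedly to the four vectors $(\pm1,\pm1)$, we reach every $k\in\mathcal K$ with $k_1k_2\ne0$. One more step gives the points on the axes. So $\mathcal G=\mathcal K$, and Theorems \ref{Th:lower} and \ref{Th:main} apply to every such truncation.

\subsection{The Lorenz 96 model}

Here $d\ge4$, the indices are taken modulo $d$, $A$ is the identity, $f$ is arbitrary, and
$$N_i(x)=(x_{i+1}-x_{i-2})\,x_{i-1}.$$
The sum $\sum_ix_iN_i(x)$ vanishes, and $N_i$ does not depend on $x_i$. So Hypothesis \ref{h1} holds. If $(e_i)$ is the canonical basis, then $N(e_i+e_{i+1})=-e_{i+2}$. Hence Hypothesis \ref{h2} holds as soon as two consecutive coordinates are independently forced.

\subsection{The Lorenz 63 model}

Let $a,b,r>0$. After the translation of the third variable by $a+r$, the drift $(a(x_2-x_1),\,rx_1-x_2-x_1x_3,\,x_1x_2-bx_3)$ takes the form in \eqref{sde}, with $\kappa=1$ and
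$$N(x)=(0,-x_1x_3,x_1x_2),\qquad Ax=(ax_1-ax_2,\ ax_1+x_2,\ bx_3),\qquad f=-b(a+r)e_3 .$$
Hypothesis \ref{h1} holds, since $Ax\cdot x=ax_1^2+x_2^2+bx_3^2$. Moreover $N(e_1+e_2)=e_3$ and $N(e_1+e_3)=-e_2$. So Hypothesis \ref{h2} holds if the first coordinate and one of the other two are independently forced.

\section{Concluding remarks and bibliographical comments}

{\em 1. The assumptions.} Conservation of volume cannot be dropped from Theorem \ref{Th:lower}. Take $d=2$, $N(x)=(-x_1x_2,x_1^2)$, $A=I$, $f=0$, $m=1$ and $Z_1=e_1$. All the other assumptions hold. However $X_2(t)\ge e^{-t}X_2(0)$, so that every invariant measure is concentrated on $\{x_2\ge0\}$.

\medskip

{\em 2. The methods.} The use of radial cutoffs, of a De Giorgi iteration and of a compactness argument to obtain local bounds uniform in $\kappa$ comes from \cite{BL}. For kinetic equations this scheme was developed in \cite{GIMV}. Gaining integrability by comparison with a fixed hypoelliptic kernel, as in Section 3, is an idea of \cite{PP}. The proof of \eqref{ultra} is a variant of the argument of Nash \cite{Na}.

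That a coercive gradient term can replace the diffusion in a regularity proof is known for Hamilton--Jacobi equations, see \cite{CS,SV}. Step 2 of Proposition \ref{Pr:control} is Sussmann's argument for the stability of controllability \cite{Su}. The passage from (i) to (ii) in Theorem \ref{Th:main} goes back to Glimm \cite{Gl}, and entropy decay is derived from hypercontractivity for instance in \cite{Wa}.

The new ingredient is Lemma \ref{Le:growth}, which is uniform in both $h$ and $K$, together with its application to $\rho^\gamma$ for $\gamma$ of order $R^{-2}$.

\medskip

{\em 3. Limits of the results.} Our constants depend on the dimension, and they are not explicit because of the compactness arguments. So we obtain no statement on the Navier--Stokes equations without truncation. Moreover $P_t$ is not symmetric, and Theorem \ref{Th:main}(ii) holds only after a positive time. Therefore it does not yield a logarithmic Sobolev inequality or a Poincar\'e inequality for $\mu$. We leave open whether these hold with the full gradient.

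\end{document}
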